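\documentclass[oneside, reqno, 11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper, margin=2.7cm]{geometry}
\usepackage[colorlinks, citecolor=blue, linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\DeclareMathOperator{\Nr}{Nr}

\title[Divisions in Gaussian Toom--Cook algorithms]
{A short proof of the division bounds for Gaussian Toom--Cook algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Toom--Cook algorithms multiply long integers by evaluation and interpolation,
and divisions are among the most expensive steps of the latter. Spiizer and
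Steiner proved that a Toom--Cook-$k$ algorithm over the Gaussian integers needs
$2k-4$ divisions by non-units, and $2k-7$ divisions whose divisor is not a unit
times a power of $1+i$. Their proof follows elementary divisors along a chain of
lattices.

We prove the same bounds, in the same model, by running the interpolation on a
single well-chosen polynomial. The argument rests on Fermat's little theorem and
on the fact that a homogeneous linear system with more unknowns than equations
has a non-zero solution.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For operands too long for the textbook method and too short for FFT-based
methods, integer multiplication is usually carried out by the algorithms of Toom
\cite{Too63} and Cook \cite{Coo66}. A Toom--Cook-$k$ algorithm reads each operand
as a polynomial with $k$ coefficients and works in three phases:
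\begin{enumerate}[label=(\roman*)]
  \item it evaluates both polynomials at $2k-1$ points;
  \item it multiplies the values in pairs; and
  \item it interpolates the coefficients of the product.
\end{enumerate}
The last phase divides by constants. Powers of $2$ cost only a shift, so most
attention has gone to the remaining, \emph{non-trivial}, divisions.

Prime factors of the Vandermonde determinant show that some divisions are
unavoidable, see Brent and Zimmermann \cite[\S1.3.3]{BZ10}. The determinant does
not tell how many, since a single divisor may be arbitrarily large. Over the
rational integers, Bodrato and Zanoni \cite{BZ07} found interpolation sequences
with $2k-5$ non-trivial divisions for $k=3,4,5$ and conjectured that fewer never
suffice. Nissim, Schwartz, and Spiizer \cite{NSS26} confirmed the conjecture.

\subsection{Gaussian integer multiplication}

Spiizer and Steiner \cite{SS26} showed that Toom--Cook algorithms over
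$\mathbb{Z}[i]$ get by with fewer non-trivial divisions, and used them to speed
up rational integer multiplication. Their main theorem limits this saving.

\begin{theorem}[{\cite[Thm.~1.1]{SS26}}] \label{thm:main}
Let $k \ge 2$. In the interpolation phase of any Gaussian Toom--Cook-$k$
algorithm, at least $2k-4$ divisions are by a non-unit, and at least $2k-7$
divisions are by a Gaussian integer not of the form $\epsilon(1+i)^j$ with
$\epsilon$ a unit and $j \ge 0$.
\end{theorem}

They deduce it from a bound for each Gaussian prime $p$ \cite[Thm.~6.4]{SS26}.
Their proof, which extends that of \cite{NSS26} and is the only earlier one known
to us, has two halves. The first shows that many elementary divisors of the
Vandermonde matrix are multiples of $p$. The second shows that each of these
forces a division.

\subsection{Our contributions}

We give a direct proof of Theorem~\ref{thm:main}. Every value of $X^NY-XY^N$ at a
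Gaussian integer point is a multiple of $p$ when $N=\Nr(p)$. If an algorithm has
too few divisions by multiples of $p$, then all of them return zero on some
multiple $Q$ of this polynomial with $Q \not\equiv 0 \pmod p$. On this input,
nothing removes the factor $p$ from the values, and so $Q$ is not recovered.

\begin{itemize}
  \item \textbf{A short proof at full strength:} We obtain the bound of
  \cite{SS26} for every prime and every set of evaluation points, without
  auxiliary lemmas and without using any result of that paper.
  Table~\ref{table:comparison} compares the two proofs.

  \item \textbf{Sharpness by hand:} That the bound $2k-7$ is attained is shown in
  \cite[Prop.~6.9]{SS26} by the elementary divisor theorem and a computer
  calculation. We note that classical Newton interpolation attains both bounds at
  once. This is independent of the proof of Theorem~\ref{thm:main}.
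\end{itemize}

\begin{table}[htbp]
\centering
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{p{0.19\linewidth} || p{0.46\linewidth} | p{0.24\linewidth}}
\textbf{Step} & \cite{SS26} & \textbf{[Here]} \\ \hline \hline
Finding the obstruction at $p$ &
Vandermonde determinant and pigeonhole principle (Prop.~6.1); elementary divisors
via minors, and divisibility of generalised Vandermonde determinants (Prop.~6.6) &
Fermat's little theorem \\ \hline
Counting the divisions &
Elementary divisors of nested lattices via exterior powers (Lemma~6.8); structure
and generators of a localised quotient module (Prop.~6.5) &
One linear equation per division
\end{tabular}
\medskip
\caption{Ingredients of the two proofs of Theorem~\ref{thm:main}.}
\label{table:comparison}
\end{table}

Both of our ingredients have been used before. Spiizer and Steiner
\cite[Thm.~7.1]{SS26}, following a strategy of Nissim, Schwartz, and Spiizer
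\cite{NSS25}, apply the interpolation map to one fixed multiple of $X^NY-XY^N$ in
order to bound the \emph{size} of its denominators. Disabling operations by linear
conditions on the input is the idea of the substitution method of Pan
\cite{Pan66}, see also \cite[Ch.~6]{BCS97}. Our contribution is to combine the
two: once the multiple is allowed to depend on the algorithm, it bounds the
\emph{number} of divisions. What we say about the proofs in \cite{NSS25, NSS26}
is based on the account in \cite{SS26}.

\subsection{Overview}

The model is recalled in \S\ref{sec:preliminaries}. Theorem~\ref{thm:main} is
proved in \S\ref{sec:lower} and its sharpness in \S\ref{sec:upper}. We comment on
the scope of the argument in \S\ref{sec:discussion}.

\subsection{Disclosure of AI use}

This note, including its proofs, was written by an AI system.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Notations}

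A \emph{form} is a homogeneous polynomial in $X$ and $Y$, so a form of degree $n$
has $n+1$ coefficients. We write $\Nr(a+bi)=a^2+b^2$. For a Gaussian prime $p$,
the ring $\mathbb{Z}[i]/p\mathbb{Z}[i]$ is a field with $\Nr(p)$ elements, and
Fermat's little theorem reads
\begin{equation} \label{eq:fermat}
  x^{\Nr(p)} \equiv x \pmod{p} \qquad \text{for all } x \in \mathbb{Z}[i].
\end{equation}

\subsection{Computational model}

A Gaussian Toom--Cook-$k$ algorithm fixes a set
$S \subset \mathbb{Z}[i]^2$ of $2k-1$ pairwise non-proportional points. It encodes
its operands as forms $P_1,P_2$ of degree $k-1$, and has to recover
$Q=P_1P_2$ from its values on $S$. We use the model of \cite[\S6.1]{SS26} for this
phase, reading the row vectors there as linear functions of $Q$.

\begin{definition} \label{def:sequence}
An \emph{interpolation sequence} is a finite list of linear functions on the
$\mathbb{Q}(i)$-vector space of forms $Q$ of degree $2k-2$. It starts with the
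evaluations $Q \mapsto Q(x,y)$ for $(x,y)\in S$. Each further entry is obtained
from earlier entries $u,v$ as
\begin{enumerate}[label=(\roman*)]
  \item a \emph{combination} $\lambda u+\mu v$, where
        $\lambda,\mu \in \mathbb{Z}[i]$; or
  \item a \emph{division} $u/\lambda$, where
        $\lambda \in \mathbb{Z}[i]\setminus\{0\}$.
\end{enumerate}
Each of the $2k-1$ coefficients of $Q$, as a function of $Q$, must occur in the
list.
\end{definition}

Entries may be reused freely and divisions need not be exact. Asking for the right
coefficients on all forms $Q$, rather than only on products $P_1P_2$, is no
restriction: the entries are linear, and every monomial of degree $2k-2$ is such a
product.

\section{Divisions in Gaussian Toom--Cook algorithms}

\subsection{The lower bound}
\label{sec:lower}

We count divisions one prime at a time.

\begin{theorem}[{\cite[Thm.~6.4]{SS26}}] \label{thm:prime}
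For every Gaussian prime $p$, an interpolation sequence has at least
$2k-2-\Nr(p)$ divisions by multiples of $p$.
\end{theorem}

Theorem~\ref{thm:main} follows from the cases $p=1+i$ and $p=2+i$, of norms $2$
and $5$. Indeed, a multiple of $1+i$ is not a unit, and a multiple of $2+i$ has
norm divisible by $5$, whereas $\epsilon(1+i)^j$ has norm $2^j$.

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
Put $N=\Nr(p)$ and $m=2k-2-N$. Let $w_1,\dots,w_d$ be the entries obtained by
dividing by a multiple of $p$, and suppose that $d<m$. Consider the forms
\begin{equation} \label{eq:test}
  Q=(X^NY-XY^N)\,G
\end{equation}
of degree $2k-2$, where $G$ is a form of degree $m-1$ over $\mathbb{Q}(i)$. The
conditions
\begin{equation} \label{eq:vanish}
  w_1(Q)=\dots=w_d(Q)=0
\end{equation}
are $d$ homogeneous linear equations in the $m$ coefficients of $G$, so they have
a solution $G\neq 0$. Scale it so that its coefficients are Gaussian integers, not
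all divisible by $p$. Then $Q \not\equiv 0 \pmod p$, because both factors in
\eqref{eq:test} are non-zero polynomials over the field
$\mathbb{Z}[i]/p\mathbb{Z}[i]$.

On this $Q$, every entry of the sequence takes a value in
\[
  M=\{\,a/b \;:\; a,b\in\mathbb{Z}[i],\ p \mid a,\ p \nmid b\,\}.
\]
For the evaluations $Q(x,y)=(x^Ny-xy^N)\,G(x,y)$, this follows from
\eqref{eq:fermat}. For the later entries, it follows by induction. Since $p$ is
prime, $M$ is closed under combinations and under division by any $\lambda$ with
$p\nmid\lambda$. The remaining divisions return $0\in M$ by \eqref{eq:vanish}.

In particular, all coefficients of $Q$ lie in
$M\cap\mathbb{Z}[i]=p\mathbb{Z}[i]$. This contradicts $Q\not\equiv 0 \pmod p$.
\end{proof}

\begin{example}
Let $k=3$, $p=1+i$, and $S=\{(0,1),(-1,1),(1,1),(i,1),(1,0)\}$. Suppose that the
only division by a multiple of $p$ were $w_1(Q)=(Q(1,1)-Q(-1,1))/2$. For
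$G=aX+bY$ we find $w_1(Q)=a-b$, so the proof selects $G=X+Y$ and $Q=X^3Y-XY^3$.
The values of $Q$ on $S$ are $0,0,0,-2i,0$, and the division returns $0$. The
coefficient $1$ cannot be reached from these numbers without a second division by
a multiple of $1+i$.
\end{example}

\begin{remark}
The proof applies unchanged to any principal ideal domain $R$ and any prime $p$
for which $N=|R/pR|$ is finite, which is the generality of
\cite[Rem.~6.7]{SS26}. For $R=\mathbb{Z}$ and $p=3$, it gives the bound $2k-5$
conjectured in \cite{BZ07} and first proved in \cite{NSS26}.
\end{remark}

\subsection{A matching upper bound}
\label{sec:upper}

Newton interpolation is a standard tool for Toom--Cook algorithms, see for example
\cite[\S3]{Kro16}. Carried out by forward substitution, it divides once per finite
point.

\begin{prop}[{cf.\ \cite[Prop.~6.9]{SS26}}] \label{prop:upper}
For every $k\ge2$, some Gaussian Toom--Cook-$k$ algorithm interpolates with
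exactly $2k-4$ divisions by non-units, of which exactly $\max\{0,2k-7\}$ have a
divisor not of the form $\epsilon(1+i)^j$.
\end{prop}

\begin{proof}
Let $x_0,x_1,\dots$ be distinct Gaussian integers, the first five being
$0,1,-1,i,-i$. Let $S$ consist of $(1,0)$ and the points $(x_j,1)$ for
$0\le j\le 2k-3$. Expand
\begin{equation} \label{eq:newton}
  Q(X,1)=\sum_{j=0}^{2k-2}c_jB_j(X), \qquad
  B_j(X)=\prod_{0\le \ell<j}(X-x_\ell).
\end{equation}
The coefficient of $X^{2k-2}$ gives $c_{2k-2}=Q(1,0)$. As $B_\ell(x_j)=0$ for
$\ell>j$, the other $c_j$ are found in turn from
\[
  c_j=\Bigl(Q(x_j,1)-\sum_{\ell<j}B_\ell(x_j)\,c_\ell\Bigr)\Big/B_j(x_j),
  \qquad j=0,\dots,2k-3.
\]
By \eqref{eq:newton}, the coefficients of $Q$ are then obtained from the $c_j$ by
combinations alone. There are thus $2k-2$ divisions, and the sequence of divisors
$B_j(x_j)$ begins $1,\,1,\,2,\,-2i,\,4$. The first two of these are units, and all
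five are units times powers of $1+i$. Hence the two counts are at most as stated,
and Theorem~\ref{thm:main} gives equality.
\end{proof}

\section{Discussion}
\label{sec:discussion}

The proof of Theorem~\ref{thm:prime} uses nothing about $S$ except that its points
have integral coordinates. In particular, it does not use $|S|=2k-1$. Both lower
bounds therefore persist if the algorithm evaluates and multiplies at any number
of additional points.

As in \cite{SS26}, the bounds concern interpolation phases that output the
coefficients themselves. A scheme that computes a fixed multiple of $Q$, and
divides once after reassembling the long integer, falls outside
Definition~\ref{def:sequence}. Finally, the sequence in
Proposition~\ref{prop:upper} is optimal only in its number of divisions. It makes
no attempt to save additions or multiplications by constants, which is the purpose
of the tuned sequences in \cite[\S5]{SS26}.

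\end{document}
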